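# A short proof of Ricks's mixing theorem for rank one CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricks proved that, for a geodesically complete rank one CAT(0) space with full limit set, a finite Bowen–Margulis measure is mixing unless the space is a tree with all edge lengths in some $c\mathbb Z$. We give a short proof, including the fact that almost no geodesic bounds a flat strip. The only results we quote about rank one geodesics are three lemmas from Ballmann's lectures.

## 1. The theorem

Throughout, $X$ is a proper, geodesically complete CAT(0) space and $\bar X=X\cup\partial X$. A *line* is an isometric embedding $v:\mathbb R\to X$, with endpoints $v^\pm\in\partial X$. The space $SX$ of lines has the compact-open topology and carries the geodesic flow $(g^tv)(s)=v(s+t)$. A line has *rank one* if it bounds no flat half-plane.

The group $\Gamma$ acts on $X$ by isometries. We assume:

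* some $h\in\Gamma$ translates a rank one line, from $h^-$ to $h^+$;
* the limit set of $\Gamma$ is $\partial X$;
* the action is non-elementary: $\partial X$ has more than two points, and $\Gamma$ fixes none of them.

Cross-ratios are defined in §2, and the Bowen–Margulis measure $m_\Gamma$ in §5.

**Theorem** (Ricks [R, Theorem 4]). *Suppose that the action is proper and $m_\Gamma$ is finite. The following are equivalent.*

1. *The geodesic flow on $\Gamma\backslash SX$ is not mixing for $m_\Gamma$.*
2. *For some $c>0$, the translation length $\ell(\gamma)$ of every hyperbolic $\gamma\in\Gamma$ lies in $c\mathbb Z$.*
3. *For some $c>0$, every cross-ratio lies in $c\mathbb Z$.*
4. *For some $c>0$, $X$ is isometric to a tree with all edge lengths in $c\mathbb Z$.*

### Previous work

The relation between mixing and the length spectrum goes back to Babillot [Bab] and, for CAT(−1) spaces, Roblin [Ro]. Ricks's proof has three parts.

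* To place the measure on $SX$, he shows that almost every boundary point is isolated in the Tits metric, excludes atoms by the shadow lemma, and studies the isometry types of cross-sections of parallel sets.
* He proves ergodicity, and refers to arguments of Babillot and Dal'bo for the relations between mixing, cross-ratios and lengths.
* To obtain a tree, he first excludes flat half-planes. He then shows that links are discrete, using their geodesic completeness, which he obtains from Gromov–Hausdorff tangent cones.

Link [L1, L2] extended the first two parts to infinite measures, and wrote out Babillot's argument in this setting. Charitos, Papadoperakis and Tsapogas [CPT] proved topological mixing without a finite measure, under further hypotheses that include Gromov hyperbolicity and a connected boundary. I know of no proof of the tree characterization other than Ricks's.

### What is new

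The contribution is a simpler proof of the full theorem. There are three main changes.

* **The tree is obtained in one step** (Proposition 5). For a dense set of lines, if the distance from a point along the line has a slope other than $\pm1$, there are arbitrarily small positive cross-ratios. We need neither links nor tangent cones, and do not exclude flat half-planes first.
* **One real number replaces the structure theory** (Proposition 7). It measures how far apart rays to a given boundary point can stay. Its vanishing gives both the absence of flat strips and contraction along horospheres. We do not need the Tits metric, the shadow lemma, or the absence of atoms.
* **Mixing is proved without first proving ergodicity** (Proposition 8). If mixing fails, the cross-ratios are periods of a single nonconstant function on $\mathbb R$.

The proof of (2)⇔(3)⇔(4) uses no measure and does not require a proper action. Borrowed ideas are credited where they occur.

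## 2. Preliminaries

We use the Arzelà–Ascoli theorem and the following basic facts from [BH].

* The metric is convex, so the distance between asymptotic rays is nonincreasing. Projection onto a closed convex set is 1-Lipschitz.
* Call lines *parallel* if they have the same endpoints. The lines parallel to $v$ fill a closed convex set $P(v)=Y\times\mathbb R$, where $Y$ is CAT(0) [BH, II.2.14]. The line $v$ has rank one exactly when $Y$ is bounded.
* Angles at a fixed vertex are continuous and satisfy the triangle inequality. Two rays meeting at angle $\pi$ form a line.
* *First variation* [BH, II.3.6]. For $y\ne v(t)$, the right derivative of $d(y,v(t))$ is $-\cos\angle_{v(t)}(y,v^+)$.
* By *Alexandrov's lemma* [BH, I.2.16], if $z\in[p,q]$ and $x\notin[p,q]$, then $\angle_x(p,z)+\angle_x(z,q)$ is at most the comparison angle $\bar\angle_x(p,q)$.

We write $\operatorname{dist}$ for the infimal distance between the images of two lines or rays. Let $\mathcal R\subset\partial X\times\partial X$ be the set of endpoint pairs of rank one lines, and put $D=\Gamma h^+\cup\Gamma h^-$. We quote the following parts of [Bal, Lemmas III.3.1–3.3].

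**(B1)** If $v$ bounds no flat strip of width $r>0$, there are neighbourhoods $U,V$ of $v^-,v^+$ in $\bar X$ such that any $p\in U$ and $q\in V$ are joined by a geodesic, and every such geodesic passes within $r$ of $v(0)$. In particular, $\mathcal R$ is open.

**(B2)** If isometries $\gamma_n$ satisfy $(\gamma_n^{-1}x,\gamma_nx)\to(\xi,\eta)\in\mathcal R$ for some $x\in X$, then $\gamma_n$ is hyperbolic for large $n$, and its attracting point $\gamma_n^+$ tends to $\eta$.

**(B3)** If $\xi\in D$ and $\eta\in\partial X\setminus\{\xi\}$, then $(\xi,\eta)\in\mathcal R$.

Fix a base point $o$ on an axis of $h$. The function $b_p(x)=d(p,x)-d(p,o)$ extends continuously to $(p,x)\in\bar X\times X$, giving the Busemann functions. Define the (doubled) Gromov product
$$\langle p,q\rangle_x=(b_p+b_q)(x)-\inf_X(b_p+b_q)\in[0,\infty].$$
Let $\mathcal Q$ be the open set of quadruples $(\xi,\xi',\eta,\eta')$ with $\{\xi,\xi'\}\times\{\eta,\eta'\}\subset\mathcal R$. The *cross-ratio* of such a quadruple is
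$$[\xi,\xi',\eta,\eta']=\langle\xi,\eta'\rangle_x+\langle\xi',\eta\rangle_x-\langle\xi,\eta\rangle_x-\langle\xi',\eta'\rangle_x .$$
The terms depending on $x$ cancel. Finally, define the continuous map
$$H:SX\to\partial X\times\partial X\times\mathbb R,\qquad H(v)=\bigl(v^-,v^+,b_{v^-}(v(0))\bigr).$$

**Lemma 1.**

(a) *If $x$ lies on a geodesic from $p$ to $q$, then $\langle p,q\rangle_x=0$. For $\xi,\eta\in\partial X$, we have $\langle\xi,\eta\rangle_x=0$ if and only if $\angle_x(\xi,\eta)=\pi$.*

(b) *As a function on $\bar X\times\bar X$, the product $\langle\cdot,\cdot\rangle_x$ is finite and continuous at each point of $\mathcal R$. Hence the cross-ratio is continuous on $\mathcal Q$.*

(c) *If $H(v_n)\to a\in\mathcal R\times\mathbb R$, then a subsequence of $v_n$ converges to a line in $H^{-1}(a)$.*

*Proof.* (a) For $p,q\in X$, the first claim is the triangle inequality. In general, take limits along the geodesic. Conversely, suppose that $x$ minimizes $b_\xi+b_\eta$. Along $[x,\eta)$ the function $b_\eta$ decreases at unit rate, so $b_\xi$ increases at unit rate. Thus the 1-Lipschitz function $b_\xi$ has unit slope along $(\xi,x]\cup[x,\eta)$, which is therefore a line.

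(b) By (a) and (B1), for all $(p,q)$ near a given point of $\mathcal R$, the infimum can be taken over one compact ball.

(c) By (B1), some sequence $v_n(t_n)$ is bounded. Then $t_n=b_{v_n^-}(v_n(t_n))-b_{v_n^-}(v_n(0))$ is bounded too. Apply Arzelà–Ascoli. ∎

For $p\in X$, part (a) says that $b_p+b_q$ is minimal at $p$, so
$$\langle p,q\rangle_o=d(o,p)-b_q(p).\tag{2.1}$$

## 3. Two density lemmas

The first lemma is well known.

**Lemma 2.** *Every $\Gamma$-orbit in $\partial X$ is dense.*

*Proof.* Suppose that $\gamma_no\to\zeta$, $\gamma_n^{-1}o\to\zeta'$ and $(\zeta',\xi)\in\mathcal R$. By (B1), the rays $[\gamma_n^{-1}o,\xi)$ pass boundedly close to $o$. So the rays $[o,\gamma_n\xi)$ pass boundedly close to $\gamma_no$, and hence $\gamma_n\xi\to\zeta$.

Since the limit set is $\partial X$, every $\zeta$ admits such $\gamma_n$ and $\zeta'$. Every orbit has at least two points, so by (B3) we can take $\xi\in\Gamma h^+\setminus\{\zeta'\}$. Thus $\Gamma h^+$ is dense. Any orbit contains a point $\xi\neq h^-$, and taking $\gamma_n=h^n$ shows that its closure contains $h^+$. ∎

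Let $\rho(v)\in[0,\infty]$ be the supremum of $\operatorname{dist}(v,v')$ over lines $v'$ parallel to $v$. The set $Z=\{\rho=0\}$ consists of the lines that bound no flat strip. As in [R, L1], we find such lines using topological transitivity.

**Lemma 3.** *The set $Z$ is dense in $SX$. So is the set of lines with both endpoints in $D$.*

*Proof.* We first show that every nonempty open set $O\subset SX$ invariant under $\Gamma$ and the flow is dense. This is Eberlein's argument; see [Bal, III.1–2]. Let $v\in O$ and $u\in SX$. By Lemma 2, there are elements $\gamma_n$ of the form $\beta h^k\alpha^{-1}$, with $\alpha,\beta\in\Gamma$, such that $\gamma_no\to u^+$ and $\gamma_n^{-1}o\to v^-$. Extend the segment $[u(-T),\gamma_nv(T)]$ to a line $w$ with $w(-T)=u(-T)$. If $T$ and then $n$ are large, $w$ is close to $u$, and a time shift of $\gamma_n^{-1}w$ is close to $v$. Hence $w\in O$.

By Arzelà–Ascoli, the invariant sets $O_s=\{\rho<s\}$ are open. So $O_s$ is dense whenever $s>r:=\inf\rho$. Note that $r<\infty$. We claim that $r=0$.

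Otherwise put $s=11r/10$. Choose $v\in O_s$, a parallel $v'$ at distance $r$, and a point $x$ on the line midway between them. Take $w_n\in O_s$ with $w_n\to v'$, and let $x_n$ be the projection of $x$ to $P(w_n)$. The line through $x_n$ parallel to $w_n$ has a parallel $u_n$ at distance $r$. Projection is 1-Lipschitz and fixes $u_n$, so $d(x,u_n)\ge r$. Also $\operatorname{dist}(u_n,w_n)<s$.

After time shifts, the $u_n$ subconverge to a line $u$ parallel to $v'$ with $d(x,u)\ge r$ and $\operatorname{dist}(u,v')\le s$. Moreover $\operatorname{dist}(u,v)\le\rho(v)<s$. The CAT(0) midpoint inequality in the cross-section $Y$ of $P(v)$ gives
$$r^2\le d(x,u)^2\le s^2-r^2/4<r^2,$$
a contradiction.

By Baire's theorem, $Z=\bigcap_kO_{1/k}$ is dense. Given $z\in Z$, use Lemma 2 and the openness of $\mathcal R$ to choose lines $v_n$ with endpoints in $D$ and $H(v_n)\to H(z)$. Since $H^{-1}(H(z))=\{z\}$, Lemma 1(c) gives $v_n\to z$. ∎

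## 4. Lengths, cross-ratios and trees

The next computation is a variant of those of Otal [O] and Dal'bo [D].

**Proposition 4.** *(2) implies (3).*

*Proof.* Let $\alpha,\beta\in\Gamma$ satisfy $(\alpha h^-,\beta h^+)\in\mathcal R$, and put $\gamma_n=\beta h^{2n}\alpha^{-1}$. By (B2), $\gamma_n$ is eventually hyperbolic and $\gamma_n^+\to\beta h^+$. Since $b_{\gamma_n^+}(\gamma_n^{-1}o)=\ell(\gamma_n)$, equation (2.1) and Lemma 1(b) give
$$d(o,\gamma_no)-\ell(\gamma_n)=\langle\gamma_n^{-1}o,\gamma_n^+\rangle_o\longrightarrow\langle\alpha h^-,\beta h^+\rangle_o .$$
Put $p_n=h^{-n}\beta^{-1}o$ and $q_n=h^n\alpha^{-1}o$. Then $\langle p_n,q_n\rangle_o\to\langle h^-,h^+\rangle_o=0$, and
$$d(o,\gamma_no)=d(p_n,q_n)=d(h^no,\beta^{-1}o)+d(h^{-n}o,\alpha^{-1}o)-\langle p_n,q_n\rangle_o .$$
Hence $d(o,\gamma_no)-2n\ell(h)\to b_{h^+}(\beta^{-1}o)+b_{h^-}(\alpha^{-1}o)$. By (2), the two limits agree modulo $c$:
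$$\langle\alpha h^-,\beta h^+\rangle_o\equiv b_{h^-}(\alpha^{-1}o)+b_{h^+}(\beta^{-1}o)\pmod c .$$
The right side is a function of $\alpha$ plus a function of $\beta$, so it cancels in a cross-ratio. Thus $[\alpha h^-,\alpha'h^-,\beta h^+,\beta'h^+]\in c\mathbb Z$ whenever it is defined. These quadruples are dense in $\mathcal Q$ by Lemma 2, so continuity gives (3). ∎

The next proposition is the main step. It uses Ricks's observation that the cross-ratio of two lines through a common point is a sum of two nonnegative terms.

**Proposition 5.** *If, for some $c>0$, no cross-ratio lies in $(0,c)$, then $X$ is an $\mathbb R$-tree.*

*Proof.* Let $v$ be a line from $\xi\in D$ to $\eta\in D$, let $y$ be a point off $v$, and put $\varphi(t)=d(y,v(t))$. We claim that $\varphi'=\pm1$ wherever the derivative exists.

Suppose instead that $|\varphi'(t)|<1$, and let $x=v(t)$. First variation in both directions gives
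$$\angle_x(y,\eta)=a,\qquad\angle_x(y,\xi)=\pi-a\qquad\text{for some }a\in(0,\pi).$$
Let $0<\theta<a$. Choose $p\in(x,y]$ and $q\in(x,\eta)$ so close to $x$ that $\bar\angle_x(p,q)<a+\theta$. The segment $[p,q]$ misses $x$, so by continuity it contains a point $z$ with $\angle_x(z,\eta)=\theta$. Alexandrov's lemma gives $\angle_x(z,y)<a$, and therefore $\angle_x(z,\xi)<\pi$.

Extend $[x,z]$ to a line and let $\theta\to0$. After passing to a subsequence, we obtain lines $w_n\to w$ with $w_n(0)=x$ and
$$\angle_x(\xi,w_n^+)<\pi,\qquad\angle_x(w^+,\eta)=0 .$$
The last equality forces $\angle_x(\xi,w^+)=\angle_x(w^-,\eta)=\pi$. By (B3), both $(\xi,w^+)$ and $(w^-,\eta)$ lie in $\mathcal R$.

On the open neighbourhood of $w$ in $SX$ where $(\xi,u^+),(u^-,\eta)\in\mathcal R$, define
$$\Phi(u)=\langle\xi,u^+\rangle_x+\langle u^-,\eta\rangle_x-\langle u^-,u^+\rangle_x .$$
The first two terms are continuous by Lemma 1(b). The third is continuous on all of $SX$, because
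$$\langle u^-,u^+\rangle_x=(b_{u^-}+b_{u^+})(x)-(b_{u^-}+b_{u^+})(u(0)).$$
By Lemma 1(a), $\Phi(w)=0$ and $\Phi(w_n)>0$. So the open set $\{0<\Phi<c\}$ is nonempty, and by Lemma 3 it contains a rank one line $u$. Since $\langle\xi,\eta\rangle_x=0$, the number $\Phi(u)$ is the cross-ratio $[\xi,u^-,\eta,u^+]$. This contradiction proves the claim.

The function $\varphi$ is convex and tends to infinity at both ends. So the claim gives a $t_0$ with
$$d(y,v(t))=d(y,v(t_0))+|t-t_0|\qquad\text{for all }t.$$
This also holds if $y$ lies on $v$. It passes to limits in $v$, because $|t_0|\le d(y,v(0))$. By Lemma 3 it therefore holds for every line $v$ and every point $y$. Every segment extends to a line, so every geodesic triangle is a tripod. Thus $X$ is an $\mathbb R$-tree. ∎

**Proof that (3) implies (4).** By Proposition 5, $X$ is an $\mathbb R$-tree. It has a branch point, since $|\partial X|>2$. Let $p\ne q$ be branch points. Choose rays from $p$ to ends $\xi,\xi'$, starting in distinct directions, neither towards $q$. Choose $\eta,\eta'$ at $q$ in the same way. Then $\langle\eta,\eta'\rangle_p=2d(p,q)$, while the other five pairs are joined by lines through $p$. Hence
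$$2d(p,q)=-[\xi,\eta,\xi',\eta']\in c\mathbb Z .$$
Take as vertices all points whose distance from a fixed branch point lies in $\frac c2\mathbb Z$. These include every branch point, so $X$ is a simplicial tree with edges of length $c/2$. ∎

**Proof that (4) implies (2) and (1).** Choose a branch point $p$, and define the continuous function
$$\tau:SX\to\mathbb R/c\mathbb Z,\qquad\tau(v)=b_{v^+}(p)-b_{v^+}(v(0)).$$
Distances between vertices lie in $c\mathbb Z$, so $\tau$ does not depend on $p$. It is therefore $\Gamma$-invariant. Also $\tau(g^tv)=\tau(v)+t$.

If $\gamma v=g^{\ell}v$, it follows that $\ell\in c\mathbb Z$. This proves (2). For $f=e^{2\pi i\tau/c}$ and any finite nonzero invariant measure on $\Gamma\backslash SX$, the correlation $\int(f\circ g^t)\bar f=e^{2\pi it/c}\|f\|_2^2$ has no limit as $t\to\infty$. This proves (1). ∎

## 5. The measure and mixing

It remains to prove that (1) implies (3). From now on the action is proper.

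We recall the definition of $m_\Gamma$. Let $\nu$ be a Patterson–Sullivan measure based at $o$, of dimension $\delta<\infty$. It is a finite nonzero measure on $\partial X$ whose class is $\Gamma$-invariant, so it has full support by Lemma 2. Through $H$, the flow and the group act on $\Omega=\mathcal R\times\mathbb R$ by
$$g^t(\xi,\eta,s)=(\xi,\eta,s+t),\qquad\gamma(\xi,\eta,s)=\bigl(\gamma\xi,\gamma\eta,s+b_{\gamma\xi}(\gamma o)\bigr).$$
Both preserve the measure
$$dm=e^{\delta\langle\xi,\eta\rangle_o}\,d\nu(\xi)\,d\nu(\eta)\,ds .$$
The action of $\Gamma$ on $\Omega$ is proper by Lemma 1(c), and $m_\Gamma$ is the induced flow-invariant measure on $\Gamma\backslash\Omega$. A set in the quotient is null exactly when its preimage is $m$-null.

We assume that $m_\Gamma$ is finite. Proposition 7 will let us transfer it to $\Gamma\backslash SX$. For boundary points, "almost every" refers to $\nu$ and its powers.

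**Lemma 6.** *Let $A,B$ be maps from $\partial X$ to any set. If $A(\xi)=B(\eta)$ for almost every $(\xi,\eta)\in\mathcal R$, then $A$ and $B$ are almost everywhere equal to one constant.*

*Proof.* For a nonempty open box $U\times V\subset\mathcal R$, Fubini's theorem shows that $A|_U$ and $B|_V$ are almost everywhere equal to one constant.

Fix $\xi\in D$. By (B3), for every $\eta\ne\xi$ there is such a box around $(\xi,\eta)$. Any two of these boxes have overlapping first factors, so they give the same constant. Countably many of the second factors cover $\partial X\setminus\{\xi\}$, so $B$ is almost everywhere constant there.

Repeating this with a second point of $D$ shows that $B$ is almost everywhere constant on $\partial X$. The same holds for $A$ by symmetry, and the constants agree. ∎

For $\eta\in\partial X$ and $(\xi,\eta)\in\mathcal R$ respectively, define
$$W(\eta)=\sup\{\operatorname{dist}(\sigma,\sigma'):\sigma,\sigma'\text{ rays to }\eta\},$$
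$$\omega(\xi,\eta)=\sup\{\operatorname{dist}(v,v'):v,v'\text{ lines from }\xi\text{ to }\eta\}.$$
By (B1), $\omega$ is continuous at each of its zeros. In particular, $\{\omega=0\}$ is a Borel set. The use of recurrence in the next proof follows Knieper [K, Proposition 4.1] and Ricks.

**Proposition 7.** *Both $W$ and $\omega$ vanish almost everywhere.*

*Proof.* Clearly $\omega(\xi,\eta)\le W(\eta)$. Apply Poincaré recurrence in the second countable space $\Gamma\backslash\Omega$, and then Lemma 1(c). For almost every $(\xi,\eta)\in\mathcal R$, we obtain lines $v,v'$ from $\xi$ to $\eta$, times $t_n\to+\infty$ and elements $\gamma_n\in\Gamma$ with $\gamma_ng^{t_n}v\to v'$.

Let $\sigma,\sigma'$ be rays to $\eta$. They stay within bounded distance of $v$. So $\gamma_n\sigma(t_n+\cdot)$ and $\gamma_n\sigma'(t_n+\cdot)$ subconverge to lines parallel to $v'$. These lines are at least $\operatorname{dist}(\sigma,\sigma')$ apart. Hence $W(\eta)\le\omega(\xi,\eta)$.

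The same argument applies in negative time, so
$$W(\xi)=\omega(\xi,\eta)=W(\eta)\qquad\text{for almost every }(\xi,\eta)\in\mathcal R .$$
By Lemma 6, $W$ and $\omega$ are almost everywhere equal to one constant. By Lemma 3, $\omega$ has a zero. So for every $\varepsilon>0$ we have $\omega<\varepsilon$ on a nonempty open set, which has positive measure. The constant is therefore $0$. ∎

By Lemma 1(c), $H$ maps $Z$ homeomorphically onto $\{\omega=0\}\times\mathbb R$, which we now know has full measure. Transporting $m$ by this map gives the Bowen–Margulis measures on $SX$ and $\Gamma\backslash SX$, as defined in [R].

The same proposition gives contraction along horospheres:
$$\begin{gathered}\text{if }W(\eta)=0,\ \ v^+=w^+=\eta\ \text{ and }\ b_\eta(v(0))=b_\eta(w(0)),\\ \text{then }d(v(t),w(t))\to0\text{ as }t\to+\infty.\end{gathered}\tag{5.1}$$
Indeed, given $\varepsilon>0$, there are $s,t$ with $d(v(s),w(t))<\varepsilon$. Comparing values of $b_\eta$ gives $|s-t|<\varepsilon$. So $d(v(t),w(t))<2\varepsilon$, and this distance is nonincreasing in $t$.

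**Proposition 8.** *(1) implies (3).*

*Proof.* **Step 1.** This step is Babillot's [Bab], in the Hilbert space form due to Coudène [C]. Work in real $L^2(m_\Gamma)$. Let $I^\pm$ consist of the classes that have a $\Gamma$-invariant Borel representative $F:SX\to\mathbb R$ such that
$$F(v)=F(w)\quad\text{whenever }d(v(t),w(t))\to0\text{ as }t\to\pm\infty .$$
These subspaces are flow-invariant. They are closed: given an almost everywhere convergent sequence of such representatives, take its pointwise upper limit and replace infinite values by $0$.

For every $f\in L^2$, each weak limit of $f\circ g^{t_n}$ with $t_n\to\pm\infty$ lies in $I^\pm$. By density, it suffices to check this when $f$ is bounded and Lipschitz for the metric $\sup_te^{-|t|}d(v(t),w(t))$ on $SX$. In that case $f(g^{t_n}v)-f(g^{t_n}w)\to0$ for all $v,w$ as above. By Mazur's lemma, the weak limit is an almost everywhere limit of convex combinations $F_j$ of $\{f\circ g^{t_n}:n\ge j\}$. Then $\limsup_jF_j$ is the required representative.

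Consequently, if $k\perp I^+$, then
$$\int(f\circ g^t)\,k\,dm_\Gamma\to0\quad\text{as }t\to+\infty,\text{ for every }f\in L^2.\tag{5.2}$$
If $k\perp I^-$, the weak limits of $k\circ g^{-t}$ as $t\to+\infty$ lie in $I^-$ and are orthogonal to $I^-$. They are therefore zero, and (5.2) holds again.

Thus (5.2) holds for $k$ in the closure of $(I^+)^\perp+(I^-)^\perp$, which is $(I^+\cap I^-)^\perp$. Since the flow is not mixing, $I^+\cap I^-$ contains a nonconstant element $F$.

**Step 2.** Let $F^\pm$ be representatives of $F$ as in the definition of $I^\pm$. By (5.1) and its time reverse, for almost all $\xi$ and $\eta$ there are Borel functions $A_\xi,B_\eta:\mathbb R\to\mathbb R$ such that
$$F^-(v)=A_\xi\bigl(b_\xi(v(0))\bigr)\ \text{ if }v^-=\xi,\qquad F^+(v)=B_\eta\bigl(-b_\eta(v(0))\bigr)\ \text{ if }v^+=\eta .$$
On a line from $\xi$ to $\eta$ we have $-b_\eta=b_\xi+\langle\xi,\eta\rangle_o$, by Lemma 1(a). Identify functions on $\mathbb R$ that agree Lebesgue almost everywhere. Since $F^-=F^+$ almost everywhere, Fubini's theorem gives
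$$A_\xi=B_\eta\bigl(\,\cdot+\langle\xi,\eta\rangle_o\bigr)\qquad\text{for almost every }(\xi,\eta)\in\mathcal R.\tag{5.3}$$

Apply Lemma 6 to the classes of $A_\xi$ and $B_\eta$ modulo translation. It shows that almost all of these functions are translates of a single function $\psi$. This function is nonconstant, because $F$ is. Its periods form a proper subgroup of $\mathbb R$. The subgroup is closed, by continuity of translation in $L^1_{\mathrm{loc}}$ applied to $\arctan\psi$. So the periods lie in $c\mathbb Z$ for some $c>0$.

For almost every $(\xi,\xi',\eta,\eta')\in\mathcal Q$, we may apply (5.3) successively to $(\xi,\eta)$, $(\xi',\eta)$, $(\xi',\eta')$ and $(\xi,\eta')$. The result is
$$A_\xi=A_\xi\bigl(\,\cdot-[\xi,\xi',\eta,\eta']\bigr).$$
Hence the set of quadruples in $\mathcal Q$ with cross-ratio outside $c\mathbb Z$ is null. This set is open and $\nu$ has full support, so it is empty. ∎

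We have proved (2)⇒(3)⇒(4)⇒(2) and (4)⇒(1)⇒(3). This completes the proof of the theorem.
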